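\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\enu#1{\newline\makebox[8mm][l]{\rm(#1)}}
\def\bp{\noindent{\it Proof.}\ }
\def\bpp#1{\noindent{\it Proof of #1.}\ }
\def\ep{\nopagebreak\mbox{\ }\hfill\rule{2mm}{2mm}\medskip}
\def\7#1{{\mathbb #1}}
\def\A{{\cal A}}
\def\G{{\cal G}}
\def\D{{\Delta}}
\def\eps{\varepsilon}
\def\one{{\bf 1}}
\def\ev{{\rm ev}}
\def\supp{{\rm supp}\,}

\begin{document}

\title{\bf The Martin Boundary of the Dual of Quantum SU(2)\\ without Moment Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the Martin boundary $A_\phi$ of the dual of $SU_q(2)$ for
every generating $q$-tracial state $\phi=\sum_n\mu(n)\phi_n$. It is the
product of the Podle\'s sphere and a compact space of ratio limits of
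the Green function, with at most one fiber collapsed to a point. The
boundary is a single Podle\'s sphere if and only if
$\mu(n)=o(\sum_m\mu^{*m}(n))$. We show that the first moment in the
theorem of Neshveyev and Tuset can be replaced by the moment of order
$n/\log n$, and that this order is optimal. Under any weaker moment
condition the space of ratio limits can be the Hilbert cube, as it is for
a generic state. The same results hold for free orthogonal quantum
groups. For any discrete quantum group with commutative fusion rules we
also determine when all states on $A_\phi$ represent harmonic elements.
\end{abstract}

\section*{Introduction}

The first geometric boundary of a quantum random walk was found by
Biane \cite{B}, who attached a $2$-sphere to the dual of $SU(2)$. Izumi
\cite{I} introduced Poisson boundaries of discrete quantum groups and
obtained the Podle\'s sphere in the case of $SU_q(2)$. Neshveyev and
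Tuset \cite{NT} connected these results by defining the Martin boundary
$A_\phi$ of a $q$-tracial state $\phi$. For $SU_q(2)$ such a state is
given by a probability measure $\mu$ on $\7Z_+$, and the main theorem of
\cite{NT} identifies $A_\phi$ with the Podle\'s sphere provided that
$\sum_nn\mu(n)<\infty$. The hypothesis comes from the renewal theorem. It
guarantees that the Green function $u=\sum_m\mu^{*m}$ has a non-zero
limit at infinity.

For the Poisson boundary the hypothesis was removed by Izumi, Neshveyev
and Tuset \cite{INT}, see also \cite{T}. For the Martin boundary it was
retained in the extensions to free orthogonal quantum groups by Vaes and
Vergnioux \cite{VV}, Vaes and Vander Vennet \cite{VVV}, and De Rijdt and
Vander Vennet \cite{DV}, while the work of Malacarne and Neshveyev
\cite{MN} on free unitary quantum groups concerns walks of bounded range.
Classical results indicate that some restriction is needed. The closest
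one is due to Cartwright and Sawyer \cite{CS}: the Martin boundary of an
isotropic walk on a homogeneous tree is the space of ends when the first
moment is finite, but in general it may contain further, non-minimal
points. Gou\"ezel \cite{G} found related phenomena on hyperbolic groups.
Ratios of consecutive terms of renewal sequences were studied by de
Bruijn and Erd\H{o}s \cite{BE} and by Garsia, Orey and Rodemich
\cite{GOR}. The ideas of comparing $\mu$ with $u$ and of using lacunary
measures for counterexamples belong to this classical theory.

Our objective is to compute $A_\phi$ with no assumption on the decay of
$\mu$, and to find the exact range of validity of the theorem of
Neshveyev and Tuset.

\smallskip

Section \ref{s1} fixes notation and lists the general results of
\cite{NT} on which we rely.

In Section \ref{s2} we consider an arbitrary discrete quantum group with
commutative fusion rules. We prove that all states on $A_\phi$ represent
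harmonic elements if and only if $\mu/u$ vanishes at infinity. In
\cite{NT} this property of $A_\phi$ was obtained for finitely supported
$\mu$. The proof uses the exchangeability of the steps of a path with a
prescribed end point.

In Section \ref{s3} we compute the boundary for $SU_q(2)$, together with
the two canonical coactions. Let $X_\phi$ be the space of limit points
of the normalized translates of the Green function. Then $A_\phi$
consists of the continuous functions from $X_\phi$ to the algebra of the
Podle\'s sphere which are scalar at one exceptional point, if that point
belongs to $X_\phi$. One fiber always suffices to represent all positive
harmonic elements, and it is the whole boundary exactly when
$\mu(n)=o(u(n))$. The exceptional point, when present, gives a second
state representing the unit.

In Section \ref{s4} we turn to moments. For a non-decreasing function $w$,
the condition $\sum_nw(n)\mu(n)<\infty$ forces $A_\phi$ to be the
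Podle\'s sphere if and only if $\liminf_n w(n)(\log n)/n>0$. Below this
threshold $X_\phi$ can be a Hilbert cube containing the exceptional
point, and the states with this property are generic in the sense of
Baire. We finish with sub-Markov operators and free orthogonal quantum
groups.

\bigskip

\section{Random Walks and Martin Kernels} \label{s1}

We follow the conventions of \cite{NT}. Let $(A,\D)$ be a compact quantum
group with faithful Haar state $\varphi$ and irreducible
corepresentations $U^s$ on $H_s$, $s\in I$, the trivial one being
labelled by $0$. The dual $(\hat A,\hat\D)$ is the C$^*$-direct sum of
the algebras $B(H_s)$, and $\hat\A$ is their algebraic direct sum. The
unit of $B(H_s)$ is denoted by $I_s$, and central elements of
$\prod_sB(H_s)$ are regarded as functions on $I$. We write $d_s$ for the
quantum dimension, $\phi_s=d_s^{-1}{\rm Tr}(\cdot\,\rho^{-1}I_s)$ for the
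$q$-trace, and $\hat\psi=\sum_sd_s^2\phi_s$ for the right Haar weight.

If $N^r_{s,t}$ is the multiplicity of $U^r$ in $U^s\times U^t$, then
$$
\delta_s*\delta_t=\sum_r\frac{d_r}{d_sd_t}N^r_{s,t}\,\delta_r
$$
defines a convolution of measures on $I$, which corresponds to the
product $(\phi_s\otimes\phi_t)\hat\D$. Fix $\phi=\sum_s\mu(s)\phi_s$,
where $\mu\ge0$ and $\mu(I)\le1$, and put
$\check\phi=\sum_s\mu(s)\phi_{\bar s}$. On the center the operator
$P_\phi=(\phi\otimes\iota)\hat\D$ has kernel $p(s,t)=(\mu*\delta_s)(t)$.
Set
$$
u=\sum_{m=0}^\infty\mu^{*m},\qquad G(s,t)=(u*\delta_s)(t),\qquad
k_s(t)=\frac{G(s,t)}{u(t)}.
$$
We always assume that $\phi$ is generating and transient, so that
$0<G(s,t)<\infty$.

Let $G_{\check\phi}=\sum_mP^m_{\check\phi}$ and $g=G_{\check\phi}(I_0)$.
The Martin kernel is the map $K_{\check\phi}\colon\hat\A\to M(\hat A)$,
$K_{\check\phi}(x)=G_{\check\phi}(x)g^{-1}$. The Martin boundary $A_\phi$
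is the C$^*$-subalgebra of $Q=M(\hat A)/\hat A$ generated by its image.
By \cite[Lemma 2.4]{NT} we have $g(s)=u(s)/d_s^2$ and
$K_{\check\phi}(I_s)=d_s^2k_s$.

Let $\Phi$ be the adjoint coaction, so
$\Phi(x)={U^s}^*(1\otimes x)U^s$ for $x\in B(H_s)$. The maps
$$
E(x)=(\varphi\otimes\iota)\Phi(x)=\sum_s\phi_s(x)I_s,\qquad
\hat\D_t(x)=\hat\D(x)(1\otimes I_t)
$$
descend to maps $Q\to Q$ and $Q\to Q\otimes B(H_t)$. By a slice of an
element of $Q\otimes B(H_t)$ we mean its image under $\iota\otimes\omega$
for some $\omega\in B(H_t)^*$. We need the following three facts.

\smallskip\noindent
(M1) \cite[Theorem 3.5]{NT} The maps $\Phi$ and $\hat\D$ induce a left
and a right coaction on $A_\phi$. In particular,
$E(A_\phi)\subset A_\phi$ and
$\hat\D_t(A_\phi)\subset A_\phi\otimes B(H_t)$.

\smallskip\noindent
(M2) \cite[Lemma 1.2, Subsection 3.2]{NT} The slices of the elements
$\hat\D_t(I_0)$ span $\hat\A$. Thus $A_\phi$ is generated by the slices of
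$$
y^t=(K_{\check\phi}\otimes\iota)\hat\D_t(I_0)
=\hat\D_t(g)(g^{-1}\otimes1),\qquad t\in I.
$$

\noindent
(M3) \cite[Theorem 3.3]{NT} For each positive functional $\omega$ on
$A_\phi$ there is a unique positive $x_\omega\in\prod_sB(H_s)$ with
$\hat\psi(a\,\sigma^{\hat\psi}_{-i/2}(x_\omega))=\omega K_{\check\phi}(a)$
for $a\in\hat\A$, and $P_\phi(x_\omega)\le x_\omega$. We say that
$\omega$ represents $x_\omega$. Every positive element $x$ which is
harmonic, that is, $P_\phi(x)=x$, is represented by some $\omega$.

\begin{lem} \label{harm}
The element $x_\omega$ is harmonic if and only if
$\sum_tp(s,t)\omega(k_t)=\omega(k_s)$ for all $s\in I$. The inequality
$\le$ always holds.
\end{lem}

\bp
Taking $a=I_s$ in (M3) we get $\phi_s(x_\omega)=\omega(k_s)$. Hence
$\phi_s(x_\omega-P_\phi(x_\omega))=\omega(k_s)-\sum_tp(s,t)\omega(k_t)$.
It remains to note that $x_\omega-P_\phi(x_\omega)\ge0$ and that $\phi_s$
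is faithful on $B(H_s)$.
\ep

\section{Harmonicity of Boundary States} \label{s2}

In this section the fusion rules are assumed to be commutative.

\begin{thm} \label{general}
The following conditions are equivalent:
\enu{i} the function $\mu/u$ on $I$ vanishes at infinity;
\enu{ii} every positive functional on $A_\phi$ represents a harmonic
element.
\end{thm}

The main step is to pass from a bound on $\mu$ to a bound on its
convolution with $u$.

\begin{prop} \label{key}
Let $F\subset I$ and $\eps>0$ be such that $\mu(F)\le\eps$ and
$\mu\le\eps u$ on $F$. Then for any $\beta\in(0,1)$ we have
$$
(\mu1_F)*u\le\bigl(\beta+\eps(4^{4/\beta}+84\beta^{-2})\bigr)u.
$$
\end{prop}

The idea is to replace the first step of a path by a whole path with the
same end point, and to bound the number of ways in which the result can
arise.

\smallskip

\bpp{Proposition \ref{key}}
Fix $n\in I$. For a word $z=(z_1,\dots,z_r)$ in $I$, $r\ge0$, put
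$\mu(z)=\prod_j\mu(z_j)$ and $\delta_z=\delta_{z_1}*\dots*\delta_{z_r}$.
Set
$$
W(s,z)=\frac{\mu(z)(\delta_s*\delta_z)(n)}{u(n)},\qquad
h(s)=\sum_zW(s,z)=k_s(n).
$$
Since $\mu*u\le u$, we have $\sum_s\mu(s)h(s)\le1$.

A path consists of a length $T\ge0$, steps $x_1,\dots,x_T\in I$ and
positions $v_0=0,v_1,\dots,v_T=n$. The weights
$u(n)^{-1}\prod_j\mu(x_j)(\delta_{v_{j-1}}*\delta_{x_j})(v_j)$ define a
probability measure $\7P$ on the set of paths. The probability that the
first $i$ steps form the word $z'$, that $v_i=s$, and that the remaining
steps form the word $z$, is
\begin{equation} \label{split}
\mu(z')\,\delta_{z'}(s)\,W(s,z).
\end{equation}
By commutativity, for given $T$ the law of $(x_1,\dots,x_T)$ is invariant
under permutations. The number to be estimated is
$$
\frac{((\mu1_F)*u)(n)}{u(n)}=\sum_{s\in F}\mu(s)h(s)=\7P(T\ge1,\ x_1\in F).
$$

Put $L=4^{4/\beta}$. Call a pair $(s,z)$, with $z$ of length $r$, marked if
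$$
h(s)\ge L\quad\hbox{and}\quad\#\{j\,|\,h(z_j)\ge h(s)\}>\beta(r+1)-1.
$$
Let $M_i$ be the event that $T\ge i$ and $(v_i,(x_{i+1},\dots,x_T))$ is
marked. As $v_1=x_1$, formula (\ref{split}) gives
$$
\7P(M_1,\ x_1\in F)=\sum_{(s,z)\ {\rm marked},\ s\in F}\mu(s)W(s,z)
\le\eps\sum_{(s,z)\ {\rm marked}}u(s)W(s,z)=\eps\sum_{i\ge0}\7P(M_i).
$$
Suppose $T\ge1$, $x_1\in F$ and $M_1$ fails. One possibility is
$h(x_1)<L$, which has probability at most $L\mu(F)$. The other is
$\#\{j\ge1\,|\,h(x_j)\ge h(x_1)\}\le\beta T$. In any path at most
$\beta T$ indices $i$ satisfy $\#\{j\,|\,h(x_j)\ge h(x_i)\}\le\beta T$,
so by symmetry this has probability at most $\beta$. Thus
$$
\7P(T\ge1,\ x_1\in F)\le\beta+\eps L+\eps\sum_i\7P(M_i),
$$
and it remains to show that $\sum_i\7P(M_i)\le84\beta^{-2}$.

Let $D_i$ be the event that $T\ge i$ and
$\prod_{j\le i}(1+h(x_j))\ge4^ih(v_i)$. Summing (\ref{split}) over $z$
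produces the factor $h(s)$, so
$$
\7P(D_i)\le4^{-i}\Bigl(\sum_s\mu(s)(1+h(s))\Bigr)^i\le2^{-i}.
$$
Consider now a path in $M_i\setminus D_i$ with $\min(i,T-i)\ge8/\beta$.
Put $a=h(v_i)\ge L$ and $S=\{j\,|\,h(x_j)\ge a\}$. If $k=|S\cap[1,i]|$,
then $a^k<4^ia$, whence $k<1+\beta i/4$. Together with the definition of
a marked pair this yields
\begin{equation} \label{uneven}
|S\cap[1,i]|<\tfrac38\beta i,\qquad|S\cap(i,T]|>\tfrac78\beta(T-i).
\end{equation}
Let $\Sigma$ be the set of indices of the $l=\lfloor5\beta T/8\rfloor$
largest numbers among $h(x_1),\dots,h(x_T)$, with ties broken uniformly
at random. For given $T$ it is a uniformly distributed $l$-element subset
of $\{1,\dots,T\}$, and $\beta/2\le l/T\le5\beta/8$ because
$T\ge16/\beta$. Either $\Sigma\subset S$ or $S\subset\Sigma$, so one of
the inequalities (\ref{uneven}) holds for $\Sigma$.

By Hoeffding's inequality for sampling without replacement \cite{H}, the
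proportion of a fixed $m$-element set that lies in $\Sigma$ deviates from
$l/T$ by at least $\gamma$ in a given direction with probability at most
$e^{-2m\gamma^2}$. Hence, for $\min(i,T-i)\ge8/\beta$,
$$
\7P(M_i\setminus D_i\,|\,T)\le e^{-\beta^2i/32}+e^{-\beta^2(T-i)/32}.
$$
There are at most $2+16/\beta$ other indices $i\in[0,T]$. Therefore
$\sum_i\7P(M_i)\le2+(2+16/\beta)+64/\beta^2\le84\beta^{-2}$.
\ep

\bpp{Theorem \ref{general}}
Assume (i) and let $\eta>0$. By Proposition \ref{key} there is a cofinite
set $F$ with $(\mu1_F)*u\le\eta u$. Fix $s\in I$. The measure
$\sigma=(\mu1_{I\setminus F})*\delta_s$ is finitely supported and
dominated by $p(s,\cdot)$. Since $\mu*u=u-\delta_0$, we have
$$
\sum_t\sigma(t)k_t=\frac{u*\sigma}{u}\ge(1-\eta)k_s-\frac{I_s}{u(s)}.
$$
The last term lies in $\hat A$. Hence
$\sum_tp(s,t)\omega(k_t)\ge(1-\eta)\omega(k_s)$ for every positive
functional $\omega$ on $A_\phi$, and (ii) follows from Lemma \ref{harm}.

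If (i) fails, choose distinct $n_i\in I$ with $\mu(n_i)\ge\eps u(n_i)$,
where $\eps>0$. A weak$^*$ limit point of the states $\phi_{n_i}$ defines
a state $\omega$ on $A_\phi$. We have $\sum_t\mu(t)k_t\le1$ and
$\mu(n_i)k_{n_i}(n_i)\ge\eps$. So if $J\subset I$ is finite, then
$\sum_{t\in J}\mu(t)k_t(n_i)\le1-\eps$ for large $i$. It follows that
$\sum_tp(0,t)\omega(k_t)\le1-\eps<\omega(k_0)$, and $x_\omega$ is not
harmonic.
\ep

\section{Boundary of the Dual of Quantum SU(2)} \label{s3}

From now on $(A,\D)$ is $SU_q(2)$ with $0<q<1$. We label the irreducible
corepresentations by twice the spin. Thus $I=\7Z_+$, $\check\phi=\phi$,
$$
d_n=[n+1]_q=q^{-n}\frac{1-q^{2n+2}}{1-q^2},\qquad
U^n\times U^t\cong U^{|n-t|}\oplus U^{|n-t|+2}\oplus\dots\oplus U^{n+t}.
$$
The functional $\phi$ is generating if and only if $\mu$ charges an odd
number. It is then transient, since by \cite[Theorem 2.6]{NT} and its
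proof
\begin{equation} \label{decay}
(\mu^{*m}*\delta_x)(n)\le\frac{d_n(x+1)}{d_x(n+1)}\lambda^m,\qquad
\lambda=\sum_t\mu(t)\frac{t+1}{d_t}<1.
\end{equation}
In particular, $u(n)\le G(n,n)\le(1-\lambda)^{-1}$.

Let $B=A_{\phi_1}\subset Q$ be the boundary for the fundamental
corepresentation, and let $K\colon\hat\A\to B$ be the corresponding
Martin kernel. By \cite[Theorems 4.1, 4.2 and 4.10]{NT} the algebra $B$,
with both coactions, is the Podle\'s sphere $C(SU_q(2)/\7T)$, the map $K$
has dense range, and $\nu K=\hat\psi$, where $\nu$ is the restriction of
the Haar state. The state $\nu$ is faithful and $E|_B=\nu(\cdot)1$. As a
C$^*$-algebra $B$ is the unitization of the compact operators \cite{P},
so its center is trivial.

Let $\Xi$ be the space of functions $\xi\colon\7Z\to(0,\infty)$ with
$\xi(0)=1$, with the topology of pointwise convergence and the
homeomorphism $(\theta\xi)(j)=\xi(j+1)/\xi(1)$. Extend $g(n)=u(n)/d_n^2$
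to $\7Z$ by $g(n)=g(0)$ for $n<0$, and put
$$
\xi_n(j)=\frac{g(n+j)}{g(n)},\qquad\hbox{so that}\quad
\theta\xi_n=\xi_{n+1}.
$$
Denote by $X_\phi$ the set of limit points of $\xi_n$ as $n\to+\infty$,
and by $X^0_\phi$ the set of $\xi\in X_\phi$ with $\xi(j+2)=\xi(j)$ for
all $j$. Two points of $\Xi$ play a special role: the constant function
$\one$ and the function $\xi^\circ(j)=q^{2j}$.

Finally, for $j\in J_t=\{-t,-t+2,\dots,t\}$ consider the projection
$$
e^t_j=\sum_n(I_n\otimes I_t)\hat\D(I_{n+j})\in M(\hat A)\otimes B(H_t),
$$
where $I_n=0$ for $n<0$. On $H_n\otimes H_t$ it projects onto the copy of
$H_{n+j}$. We keep the same symbol for its image in $Q\otimes B(H_t)$,
which will be shown to lie in $B\otimes B(H_t)$.

Here are the main results of the section.

\begin{thm} \label{structure}
Let $\phi$ be generating and $\|\phi\|\le1$. Then $X_\phi$ is compact,
$\theta(X_\phi)=X_\phi$, and
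$$
A_\phi\cong\{f\in C(X_\phi,B)\ |\ f(\xi)\in\7C1\ \hbox{for all}\
\xi\in X^0_\phi\}.
$$
Under this isomorphism the left coaction is pointwise, while the Martin
kernel and the right coaction are given by
\begin{equation} \label{formulas}
y^t(\xi)=\sum_{j\in J_t}\xi(j)e^t_j,\qquad
\hat\D_t(f)(\xi)=\sum_{j\in J_t}e^t_j\,\hat\D_t(f(\theta^j\xi)).
\end{equation}
If $\phi$ is a state, then $\xi^\circ\in X_\phi$ and
$X^0_\phi=X_\phi\cap\{\one\}$.
\end{thm}

\begin{thm} \label{repr}
Let $\phi$ be a generating state.
\enu{i} Evaluation at $\xi^\circ$ is a surjection $\ev\colon A_\phi\to B$
intertwining both coactions. The map $\omega\mapsto x_{\omega\circ\ev}$
is a bijection from the positive functionals on $B$ onto the positive
harmonic elements, and it does not depend on $\phi$.
\enu{ii} The state on $A_\phi$ representing the unit is unique if and
only if $\one\notin X_\phi$.
\end{thm}

The independence of $\phi$ of the bounded harmonic elements is known from
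\cite{INT}.

\begin{thm} \label{criterion}
For a generating state $\phi$ the following conditions are equivalent:
\enu{i} $A_\phi=B$ as subalgebras of $Q$, hence as algebras with two
coactions;
\enu{ii} $A_\phi$ and $B$ are isomorphic as C$^*$-algebras;
\enu{iii} $u(n+1)/u(n)\to1$;
\enu{iv} the Martin boundary of the classical walk on $\7Z_+$ is a point;
\enu{v} $\mu(n)/u(n)\to0$.
\end{thm}

\subsection{Ratio Limits on the Center}

Choose $m$ with $\mu^{*m}(1)>0$ and put $\kappa=\mu^{*m}(1)d_1^{-2}$.
Since $d_n\le d_1d_{n\pm1}$, we have
\begin{equation} \label{harnack}
(\mu^{*m}*\delta_n)(n\pm1)\ge\kappa\qquad\hbox{whenever}\ n,\,n\pm1\ge0.
\end{equation}
Thus $u(n\pm1)\ge\kappa u(n)$, and the ratios $g(n+1)/g(n)$ are bounded
and bounded away from zero. So the sequence $\{\xi_n\}_n$ is relatively
compact in $\Xi$, the set $X=X_\phi$ is compact and non-empty, and
$\theta(X)=X$.

Far from the origin the walk looks like a walk on $\7Z$. Let $\pi_t$ be
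the probability measure on $J_t$ given by $\pi_t(j)=q^{-j}/d_t$. For a
finite measure $\sigma$ on $\7Z_+$ put $\pi_\sigma=\sum_t\sigma(t)\pi_t$.
The fusion rules give
\begin{equation} \label{far}
\lim_{n\to\infty}(\sigma*\delta_n)(n+j)=\pi_\sigma(j),\qquad
\pi_{\sigma*\sigma'}=\pi_\sigma*\pi_{\sigma'},\qquad
\pi_\sigma(-j)=q^{2j}\pi_\sigma(j).
\end{equation}
Set $(\Pi_\sigma\xi)(i)=\sum_j\pi_\sigma(j)\xi(i+j)$, $\pi=\pi_\mu$ and
$\Pi=\Pi_\mu$. Note that $\pi(\pm1)>0$. A function $\xi\ge0$ on $\7Z$ is
called superharmonic if $\Pi\xi\le\xi$, and harmonic if $\Pi\xi=\xi$. By
Fatou's lemma pointwise limits of superharmonic functions are
superharmonic.

Suppose $\phi$ is a state. By the Choquet--Deny theorem \cite{CD} every
non-negative harmonic function is a mixture of exponentials $z^j$ with
$z>0$ and $\sum_j\pi(j)z^j=1$. The left hand side is strictly convex in
$\log z$, so by (\ref{far}) the solutions are exactly $1$ and $q^2$.
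Hence the harmonic elements of $\Xi$ are
\begin{equation} \label{segment}
\xi^a=a\one+(1-a)\xi^\circ,\qquad0\le a\le1.
\end{equation}

Denote by $Y_\phi$ the convex set of $\xi\in\Xi$ such that both $\xi$ and
$\xi-\Pi\xi$ are superharmonic.

\begin{lem} \label{super}
We have $X_\phi\subset Y_\phi$.
\end{lem}

\bp
Write $P_\sigma f(n)=\sum_x(\sigma*\delta_n)(x)f(x)$. These operators
commute, and $g=I_0+P_\mu g$. Let $\xi=\lim_i\xi_{n_i}$, $n_i\to\infty$.
If $f\ge0$, $P_\mu f\le f$ and $f(n_i+\cdot)/g(n_i)$ converges pointwise,
then the limit is superharmonic by (\ref{far}) and Fatou's lemma. Taking
$f=g$ we see that $\xi$ is superharmonic. Next let $\sigma=\mu1_{[0,M]}$
and take $f=P_{\mu-\sigma}g=g-I_0-P_\sigma g$. We find that
$\xi-\Pi_\sigma\xi$ is superharmonic. Now let $M\to\infty$.
\ep

\begin{lem} \label{jensen}
Let $\phi$ be a state and $c\in\{1,q^2\}$. Suppose that the orbit of
$\zeta\in\Xi$ is relatively compact and that all limit points of
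$\theta^n\zeta$, $n\to+\infty$, are superharmonic. If $\zeta(N)^{1/N}\to c$
along some sequence $N\to+\infty$, then the function $j\mapsto c^j$ is
one of these limit points. The same holds with $-\infty$ in place of
$+\infty$.
\end{lem}

\bp
Average the point masses at $\theta^n\zeta$ over $0\le n<N$, respectively
$N\le n<0$, and pass to a weak$^*$ limit along a subsequence of the given
sequence. We get a $\theta$-invariant probability measure $\tau$ on the
set of limit points, and by telescoping $\int\log\xi(1)\,d\tau=\log c$.
By invariance $\int\log(c^{-j}\xi(j))\,d\tau=0$ for all $j$. Since
$\sum_j\pi(j)c^j=1$, it follows that
$$
\sum_j\pi(j)c^j\int\bigl(c^{-j}\xi(j)-1-\log(c^{-j}\xi(j))\bigr)d\tau
=\int(\Pi\xi)(0)\,d\tau-1\le0.
$$
The integrands on the left are non-negative and $\pi(1)>0$. Hence
$\xi(1)=c$ almost everywhere, and by invariance $\xi(j)=c^j$ almost
everywhere.
\ep

This already proves the last assertion of Theorem \ref{structure}.
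Indeed, for a state the function $u$ is bounded and $\sum_nu(n)=\infty$.
So $\limsup g(N)^{1/N}=q^2$, and Lemma \ref{jensen} applied to $\xi_0$
gives $\xi^\circ\in X_\phi$. A periodic superharmonic function attains
its minimum and is therefore constant, so $X^0_\phi=X_\phi\cap\{\one\}$.

\subsection{Martin Boundary}

For $z\in C(X)$ choose a continuous extension $\tilde z$ to $\Xi$. The
class in $Q$ of the central element $n\mapsto\tilde z(\xi_n)$ depends only
on $z$ and has norm $\|z\|$. In this way we regard $C(X)$ as a central
subalgebra of $Q$. For any function $f$ on $I$ we have
$\hat\D_t(f)=\sum_j(f(\cdot+j)\otimes1)e^t_j$. Consequently, in
$Q\otimes B(H_t)$,
\begin{equation} \label{cocycle}
\hat\D_t(z)=\sum_{j\in J_t}(z\circ\theta^j)\,e^t_j,\qquad
y^t=\sum_{j\in J_t}c_j\,e^t_j,
\end{equation}
where $c_j\in C(X)$ is the coordinate function $c_j(\xi)=\xi(j)$.

\begin{lem} \label{tensor}
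\mbox{\ }
\enu{i} The projections $e^t_j$ lie in $B\otimes B(H_t)$, and their
slices generate $B$.
\enu{ii} Multiplication defines an embedding of $C(X)\otimes B=C(X,B)$
into $Q$, on which $E=\iota\otimes\nu$.
\end{lem}

\bp
For $\phi=\phi_1$ we have $g(n+1)/g(n)\to q^2$ by
\cite[Proposition 4.7]{NT}, so $y^t=\sum_jq^{2j}e^t_j$. The $e^t_j$ are
the spectral projections of this element, and (i) follows from (M2).

Since $C(X)$ is central in $Q$, multiplication defines a
$*$-homomorphism $C(X)\otimes B\to Q$. Its composition with $E$ is
$\iota\otimes\nu$, which is faithful. So it is injective.
\ep

By \cite[Proposition 4.11]{NT}, under the identification of $B$ with
$C(SU_q(2)/\7T)$ the $e^t_j$ become the spectral projections of
$U^t(1\otimes\rho^{-2}){U^t}^*$.

\smallskip

\bpp{Theorem \ref{structure}}
By (M2), (\ref{cocycle}) and Lemma \ref{tensor} we have
$A_\phi\subset C(X,B)$, and the formulas (\ref{formulas}) hold. The left
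coaction is pointwise because $\Phi$ fixes central elements. If
$\xi\in X^0_\phi$, then $\xi$ is constant on each $J_t$, so $y^t(\xi)$ is
a scalar. Thus the elements of $A_\phi$ are scalar on $X^0_\phi$. Put
$O=X\setminus X^0_\phi$. This set is open and $\theta$-invariant. It
remains to prove that $A_\phi$ contains $C(X)$ and $C_0(O)\otimes B$.

Let $Z=A_\phi\cap C(X)$, and let $R$ be the unital C$^*$-algebra of
functions $F\in C(X\times\{\pm1\})$ such that
$$
F(\cdot,1)e^1_1+F(\cdot,-1)e^1_{-1}\in A_\phi\otimes B(H_1).
$$
By (M1) and (\ref{cocycle}) it contains the functions
\begin{equation} \label{inR}
(\xi,j)\mapsto\xi(j),\qquad(\xi,j)\mapsto z(\xi),\qquad
(\xi,j)\mapsto z(\theta^j\xi)\qquad(z\in Z).
\end{equation}

We claim that $F(\cdot,\pm1)\in Z$ for every real $F\in R$. By
(\ref{far}) we have $(E\otimes\phi_1)(e^1_{\pm1})=q^{\mp1}/d_1$. Apply
$E\otimes\phi_1$ to the element corresponding to $f\circ F\in R$, where
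$f\in C(\7R)$. By (M1) we get
$$
q^{-1}f(F(\cdot,1))+qf(F(\cdot,-1))\in Z.
$$
So the measure $q^{-1}\delta_{F(\xi,1)}+q\delta_{F(\xi,-1)}$ is the same
for any two points $\xi$ not separated by $Z$. As $q\ne q^{-1}$, this
measure determines the ordered pair $(F(\xi,1),F(\xi,-1))$. The claim now
follows from the Stone--Weierstrass theorem.

Applying the claim to (\ref{inR}), we see that $Z$ contains $c_1$ and is
invariant under $\theta^{\pm1}$. Hence it contains all the functions
$\xi\mapsto\xi(j+1)/\xi(j)$. They separate points, so $Z=C(X)$.

It follows that two distinct points not separated by $R$ have the form
$(\xi,1)$ and $(\xi,-1)$, with $\xi(1)=\xi(-1)$ and
$\theta\xi=\theta^{-1}\xi$. These equalities mean that $\xi\in X^0_\phi$.
Therefore $R$ contains $C_0(O\times\{\pm1\})$. In other words, the slices
of $e^1_{\pm1}$ belong to the unital C$^*$-algebra
$$
B'=\{b\in B\ |\ C_0(O)b\subset A_\phi\}.
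$$

Next we check that $\hat\D_1(B')\subset B'\otimes B(H_1)$. Let $b\in B'$
and $z\in C_c(O)$. Choose $z'\in C_c(O)$ equal to $1$ on
$\theta^{\pm1}(\supp z)$. Then $z\hat\D_1(z')=z\otimes I_1$ by
(\ref{cocycle}), so $z\hat\D_1(b)=z\hat\D_1(z'b)$ lies in
$A_\phi\otimes B(H_1)$, as required.

Finally, put $e^t_j=0$ for $j\notin J_t$. On $H_n\otimes H_1\otimes H_t$
the element
$$
\sum_{i=\pm1}(e^1_i\otimes1)(\hat\D_1\otimes\iota)(e^t_{j-i})
$$
is the projection onto the isotypic component of $U^{n+j}$. Its
compression to $H_{t+1}\subset H_1\otimes H_t$ is $e^{t+1}_j$. By
induction $e^t_j\in B'\otimes B(H_t)$ for all $t$ and $j$, and $B'=B$ by
Lemma \ref{tensor}(i).
\ep

\subsection{Harmonic Elements}

In this subsection $\phi$ is a state. Let $X^h$ be the closed set of
points of $X$ of the form (\ref{segment}). By Frobenius reciprocity
$k_t(n)=\sum_x(\delta_t*\delta_n)(x)g(x)/g(n)$. So as an element of
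$A_\phi$ the function $k_t$ belongs to $C(X)$, and
\begin{equation} \label{classical}
k_t(\xi)=\sum_j\pi_t(j)\xi(j).
\end{equation}

\begin{lem} \label{support}
Let $\omega$ be a positive functional on $A_\phi$, and let $\tau$ be the
measure on $X$ defined by $\omega|_{C(X)}$. Then $x_\omega$ is harmonic
if and only if $\tau$ is concentrated on $X^h$.
\end{lem}

\bp
By (\ref{far}) we have $\sum_tp(s,t)\pi_t=\pi*\pi_s$. Hence
$$
\omega(k_s)-\sum_tp(s,t)\omega(k_t)
=\int\sum_{j\in J_s}\pi_s(j)(\xi-\Pi\xi)(j)\,d\tau(\xi).
$$
Since $\xi-\Pi\xi\ge0$ and the sets $J_s$ cover $\7Z$, the assertion
follows from Lemma \ref{harm}.
\ep

\bpp{Theorem \ref{repr}}
The point $\xi^\circ$ lies in $X\setminus X^0_\phi$ and is fixed by
$\theta$. By Theorem \ref{structure} the map $\ev$ is therefore
surjective and equivariant, and $\ev\circ K_\phi=K$. So
$x_{\omega\circ\ev}$ is independent of $\phi$. It is harmonic by Lemma
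\ref{support}, and it determines $\omega$ because $K$ has dense range.

Since $\nu K=\hat\psi$ and $\hat\psi$ is right invariant,
$(\nu\otimes\iota)(y^t(\xi^\circ))=I_t$. By (\ref{formulas}) we also have
$y^t(\xi^a)=a1+(1-a)y^t(\xi^\circ)$ for $\xi^a\in X^h$. Taking slices we
get
\begin{equation} \label{mix}
K_\phi(x)(\xi^a)=a\,\nu(K(x))1+(1-a)K(x),\qquad x\in\hat\A.
\end{equation}
Define a positive map $\Lambda\colon B\to C(X^h,B)$ by
$\Lambda(b)(\xi^a)=a\nu(b)1+(1-a)b$. Then
$\Lambda K(x)=K_\phi(x)|_{X^h}$, so $\Lambda$ takes values in
$A_\phi|_{X^h}$. By (M3) and Lemma \ref{support}, a positive harmonic
element is represented by a positive functional $\omega'$ which factors
through $A_\phi|_{X^h}$. It is then also represented by
$(\omega'\Lambda)\circ\ev$. This proves (i).

If $\one\in X$, then by (\ref{mix}) evaluation at $\one$ is a character of
$A_\phi$ representing the unit, and it differs from $\nu\circ\ev$ on
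$C(X)$. If $\one\notin X$, then $X^h=\{\xi^\circ\}$, because
$\theta^n\xi^a\to\one$ for $a>0$. In this case every state representing
the unit factors through $\ev$, so it is unique by (i).
\ep

\bpp{Theorem \ref{criterion}}
As $d_n/d_{n+1}\to q$, condition (iii) means that $X=\{\xi^\circ\}$. It
implies (i) by the proof of Theorem \ref{structure}, and (i) implies
(ii). If (ii) holds, then $A_\phi$ has trivial center, so $X$ is a point.
This point is $\xi^\circ$, and we get (iii).

Condition (iv) means that every function (\ref{classical}) is constant on
$X$, so it follows from (iii). If it holds, then $k_t=k_t(\xi^\circ)=1$
on $X$ for all $t$. By Lemma \ref{harm} all the elements $x_\omega$ are
then harmonic, and (v) follows from Theorem \ref{general}.

Assume (v). Apply Theorem \ref{general} and Lemma \ref{support} to the
states $f\mapsto\nu(f(\xi))$, $\xi\in X$. We get $X=X^h$. Hence
$q^{-1}\xi(1)+q\xi(-1)=q+q^{-1}$ on $X$, that is,
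$$
q^{-1}g(n+1)-(q+q^{-1}+o(1))\,g(n)+q\,g(n-1)=0.
$$
By Poincar\'e's theorem \cite{Po}, if the coefficients of a linear
recurrence converge and the roots of the limiting characteristic
polynomial have distinct moduli, then the ratio of consecutive terms of a
nowhere vanishing solution tends to one of these roots. Here the roots
are $1$ and $q^2$. The first is excluded by $g(n)=O(q^{2n})$, so (iii)
holds.
\ep

Condition (v) allows arbitrarily heavy tails. For example, it holds
whenever $\mu$ is eventually non-increasing. Indeed, for fixed $M$ and
large $n$ we then have $u(n)\ge(u*\mu)(n)\ge\mu(n)\sum_{j=0}^MG(n-j,n)$.
By (\ref{far}) the lower limit of the last sum is at least
$\sum_m\pi^{*m}([0,M])$. This tends to infinity with $M$, since
$\pi^{*m}(\7Z_+)\ge1/2$.

\bigskip

\section{Moment Conditions} \label{s4}

Put $\bar\mu(n)=\sum_{t>n}\mu(t)$. We shall prove the following two
results.

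\begin{thm} \label{tail}
If $\phi$ is a generating state and $\bar\mu(n)=O((\log n)/n)$, then
$A_\phi=B$. In particular, this is so if
$\sum_{n\ge2}\mu(n)\,n/\log n<\infty$.
\end{thm}

Call a generating state $\phi$ maximal if the inclusion in Lemma
\ref{super} is an equality.

\begin{thm} \label{cube}
\mbox{\ }
\enu{i} If $\phi$ is maximal, then
$A_\phi\cong\{f\in C([0,1]^{\7N},B)\ |\ f(0)\in\7C1\}$, and the unit is
represented by more than one state.
\enu{ii} If $w\colon\7Z_+\to[0,\infty)$ is non-decreasing and
$\liminf_nw(n)(\log n)/n=0$, then there exists a maximal state with
$\sum_nw(n)\mu(n)<\infty$.
\enu{iii} The maximal states form a dense $G_\delta$ subset of the set of
generating states with the norm topology.
\end{thm}

If $w$ is non-decreasing and $\liminf_nw(n)(\log n)/n>0$, then
$\sum_nw(n)\mu(n)<\infty$ implies the hypothesis of Theorem \ref{tail}
by Markov's inequality. So the two theorems decide, for every
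non-decreasing $w$, whether a finite $w$-moment forces the boundary to be
the Podle\'s sphere.

\subsection{Lower Bound for the Green Function}

Let $M(t)=\sum_{k\le t}k\mu(k)$, and let $t_0\ge1$ be the least integer
with $M(t_0)>0$.

\begin{prop} \label{lower}
There is $c>0$, depending only on $q$, such that for every generating
state there is $c'>0$ with
$$
u(n)\ge c'\exp\Bigl(-\frac1c\sum_{t=t_0}^n\frac{\bar\mu(t)}{M(t)}\Bigr)
\qquad\hbox{for all}\ n\ge t_0.
$$
\end{prop}

\bp
For $j\in J_k$ the ratio $(\delta_k*\delta_x)(x+j)/\pi_k(j)$ equals
$q^jd_{x+j}/d_x$ if $x+j\ge|x-k|$, and is zero otherwise. It is thus
non-decreasing in $j$, so the mean displacement under $\delta_k*\delta_x$
is at least the mean of $\pi_k$. The latter is positive for $k\ge1$ and
equals $k-O(1)$. Hence there is $c>0$ such that
\begin{equation} \label{drift}
\sum_jj\,(\delta_k*\delta_x)(x+j)\ge ck\qquad\hbox{for all}\ k,x\ge0.
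\end{equation}

Put $b(t)=\bar\mu(t)/(cM(t))$ for $t\ge t_0$ and $b(t)=b(t_0)$ for
$t<t_0$. Let $V(D)=\exp(-\sum_{t=1}^Db(t))$ for $D\ge0$, and $V(D)=0$ for
$D<0$. Since $b$ is non-increasing, for $D\ge1$ and every integer
$j\le D$, positive or not, we have
$$
V(D-j)\ge V(D)e^{jb(D)}\ge V(D)(1+jb(D)).
$$
Fix $n$ and set $v(x)=V(n-x)$. If $D=n-x\ge t_0$, then, keeping only the
steps $k\le D$ and using (\ref{drift}), we get
$$
P_\mu v(x)\ge v(x)\sum_{k\le D}\mu(k)(1+ckb(D))
=v(x)\bigl(1-\bar\mu(D)+cb(D)M(D)\bigr)=v(x).
$$
So $f=\kappa^{t_0}v-G(\cdot,n)$ satisfies $P_\mu f\ge f$ on the finite
set $[0,n-t_0]$. Outside this set $f\le0$, since $v\le1$, $v(x)=0$ for
$x>n$, and $G(x,n)\ge\kappa^{n-x}$ for $x\le n$ by (\ref{harnack}). The
walk is irreducible, so by the maximum principle $f\le0$ everywhere. At
$x=0$ this gives $u(n)\ge\kappa^{t_0}V(n)$.
\ep

\bpp{Theorem \ref{tail}}
It suffices to show that
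\begin{equation} \label{olog}
\sum_{t=t_0}^n\frac{\bar\mu(t)}{M(t)}=o(\log n).
\end{equation}
Indeed, Proposition \ref{lower} then gives $u(n)\ge n^{-o(1)}$, while
$\mu(n)\le\bar\mu(n-1)=O((\log n)/n)$, and Theorem \ref{criterion}
applies.

If the first moment is finite, then $\sum_t\bar\mu(t)<\infty$ and
(\ref{olog}) is clear. So assume $M(t)\to\infty$. Put
$\ell(t)=\sum_{k=0}^{t-1}\bar\mu(k)=M(t)+t\bar\mu(t)$. Then
$\ell(n)=O(\log^2n)$. Choose $C$ with $t\bar\mu(t)\le C\log(t+2)$ for all
$t$, and let $a=C\log(n+2)$.

If $t\le n$ and $\ell(t)>2a$, then $M(t)\ge\ell(t)/2$. As
$\bar\mu(t)\le\ell(t)-\ell(t-1)$, these $t$ contribute to (\ref{olog}) at
most
$$
2\sum_{t=1}^n\frac{\ell(t)-\ell(t-1)}{\ell(t)}
\le2+2\log\frac{\ell(n)}{\ell(1)}=O(\log\log n).
$$
The remaining $t$ form an initial segment, on which
$\sum\bar\mu(t)\le2a+1$. For any fixed $t_1\ge t_0$ they contribute at
most $O(1)+(2a+1)/M(t_1)$. Since $M(t_1)$ can be made arbitrarily large,
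(\ref{olog}) follows.
\ep

\subsection{Maximal States}

Let $\phi$ be a generating state. Put $\G=\sum_m\Pi^m$ and
$\Gamma=\sum_m(m+1)\pi^{*m}$, so that
$(\G^2f)(j)=\sum_i\Gamma(i-j)f(i)$. For $q^2<z<1$ strict convexity gives
$\sum_j\pi(j)z^j<1$, and hence $\sum_j\Gamma(j)z^j<\infty$. On the other
hand, $\sum_{j\ge0}\Gamma(j)=\infty$. Thus $0<\Gamma<\infty$ and
\begin{equation} \label{gamma}
\limsup_{j\to+\infty}\Gamma(j)^{1/j}=1,\qquad\Gamma(-j)=q^{2j}\Gamma(j).
\end{equation}
Let $\cal S$ be the countable set of finitely supported probability
measures on $\7Z$ with rational values. For $\sigma\in{\cal S}$ let
$\zeta_\sigma$ be the element of $\Xi$ proportional to the function
$$
j\mapsto q^{2j}\sum_i\sigma(i)\Gamma(j-i)=\sum_i\Gamma(i-j)\,q^{2i}\sigma(i).
$$

\begin{lem} \label{dense}
The functions $\zeta_\sigma$ form a dense subset of $Y_\phi$.
Consequently, $\phi$ is maximal if and only if $\zeta_\sigma\in X_\phi$
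for all $\sigma\in{\cal S}$.
\end{lem}

\bp
Each $\zeta_\sigma$ has the form $\G^2f$ with $f\ge0$, so it lies in
$Y_\phi$. Let $\cal K$ be the pointwise closure of the cone of functions
$\G^2f$ with $f\ge0$ finitely supported. The $\zeta_\sigma$ are dense in
${\cal K}\cap\Xi$, so it is enough to show that $Y_\phi\subset{\cal K}$.

The cone $\cal K$ is translation invariant and contains
$\zeta(j)=\Gamma(-j)/\Gamma(0)$. This function is superharmonic, and its
orbit is relatively compact because $\pi(\pm1)>0$. By (\ref{gamma}) we
have $\zeta(N)^{1/N}\to q^2$ along a sequence $N\to+\infty$, and
$\zeta(N)^{1/N}\to1$ along a sequence $N\to-\infty$. Lemma \ref{jensen}
shows that $\cal K$ contains $\xi^\circ$ and $\one$. By (\ref{segment})
it contains all non-negative harmonic functions.

Now let $\xi\in Y_\phi$ and $\eta=\xi-\Pi\xi$. By the Riesz decomposition
$\xi$ is the sum of $\G\eta$ and a non-negative harmonic function. Being
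superharmonic for a transient irreducible walk, $\eta$ is an increasing
limit of potentials $\G f_i$, $f_i\ge0$ (see \cite[Chapter 6]{W} for both
facts). By monotone convergence $\G^2f_i\in{\cal K}$ and
$\G\eta=\lim_i\G^2f_i\in{\cal K}$. Hence $\xi\in{\cal K}$.
\ep

\bpp{Theorem \ref{cube}}
(i) The set $X_\phi=Y_\phi$ is compact and convex, and contains $\one$.
It is infinite dimensional, since the functions $\G^2\delta_i$ are
linearly independent. By rescaling the coordinates we can embed it
affinely into $l^2(\7Z)$. Keller \cite{K} proved that an infinite
dimensional compact convex subset of a Hilbert space is homeomorphic to
$[0,1]^{\7N}$, and that the latter space is homogeneous. So we may take
$\one$ to $0$, and (i) follows from Theorems \ref{structure}
and~\ref{repr}.

\smallskip

(ii) Start with any finitely supported generating probability measure
$\mu_0$ and any $\eps_0\in(0,1)$. Put $R_0=\max\supp\mu_0$. Let
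$\{\sigma_k\}_{k\ge1}$ be a sequence in which every element of $\cal S$
occurs infinitely often, and let $\supp\sigma_k\subset[-r_k,r_k]$ with
$r_k\in\7N$. By the assumption on $w$ we can choose integers
$R_k\ge\max(4R_{k-1},8r_k)$ inductively so that the numbers
$$
\eps_k=8R_{k-1}\frac{\log R_k}{R_k}
$$
satisfy $\eps_k\le2^{-k}\eps_{k-1}$ and $\eps_kw(R_k)\le2^{-k}$. Set
$N_k=R_k-r_k$ and
$$
\mu_k=\eps_k\,\sigma_k(\cdot-N_k),\qquad
\mu=\Bigl(1-\sum_{k\ge1}\eps_k\Bigr)\mu_0+\sum_{k\ge1}\mu_k.
$$
The measure $\mu_k$ is supported in $[3R_k/4,R_k]$. So $\mu$ is a
generating probability measure with $\sum_nw(n)\mu(n)<\infty$ and
$\|\mu-\mu_0\|_1\le2\eps_0$.

Let $\mu'_k$ be the restriction of $\mu$ to $[0,R_{k-1}]$ and
$u_k=\sum_m(\mu'_k)^{*m}$. The resolvent identity reads
\begin{equation} \label{resolvent}
u=u_k+\mu_k*u_k*u+\sum_{l>k}\mu_l*u_k*u.
\end{equation}
Fix $\sigma\in{\cal S}$ and $j\in\7Z$. We evaluate the three terms at
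$n=N_k+j$, where $k\to\infty$ through the indices with $\sigma_k=\sigma$.
For large $k$ we have $R_k/2\le n\le2R_k$.

The mass of $\mu'_k$ is at most $1-\eps_k$, and at least $n/R_{k-1}$ of
its steps are needed to reach $n$. Since $\eps_k\ge1/R_k$, we get
$$
u_k(n)\le\eps_k^{-1}\exp\Bigl(-\frac{\eps_kR_k}{2R_{k-1}}\Bigr)
=\eps_k^{-1}R_k^{-4}\le\eps_kR_k^{-2}.
$$

For $l>k$ the measure $\mu_l$ is supported on points $x\ge n$. The
sequence $d_x/(x+1)$ is increasing, so (\ref{decay}) gives
$(u*u*\delta_x)(n)\le(1-\lambda)^{-2}$ for such $x$. The last term in
(\ref{resolvent}) is therefore at most
$(1-\lambda)^{-2}\sum_{l>k}\eps_l=o(\eps_k)$.

The middle term divided by $\eps_k$ is
$$
\sum_i\sigma(i)\sum_{a,b\ge0}
\bigl((\mu'_k)^{*a}*\mu^{*b}*\delta_{N_k+i}\bigr)(N_k+j).
$$
As $\mu'_k\to\mu$ in $l^1$, the inner summand tends to
$\pi^{*(a+b)}(j-i)$ by (\ref{far}). By (\ref{decay}) it is bounded by
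$\lambda^{a+b}$ times a constant independent of $k,a,b$. Altogether,
$$
\eps_k^{-1}u(N_k+j)\to\sum_i\sigma(i)\Gamma(j-i).
$$
Since $d_N^2/d_{N+j}^2\to q^{2j}$, this means that
$\xi_{N_k}\to\zeta_\sigma$. By Lemma \ref{dense} the state is maximal.

\smallskip

(iii) Density follows from the construction in (ii) with $w=0$, as
$\mu_0$ and $\eps_0$ were arbitrary. By (\ref{decay}) and (\ref{far}) the
series defining $u(n)$ and $\Gamma(j)$ converge locally uniformly on the
set of generating states. Hence $\xi_n$ and $\zeta_\sigma$ depend
continuously on $\phi$. Fix a metric on $\Xi$. By Lemma \ref{dense} the
set of maximal states is the intersection, over $\sigma\in{\cal S}$ and
$k\ge1$, of the open sets on which
${\rm dist}(\xi_n,\zeta_\sigma)<1/k$ for some $n\ge k$.
\ep

\subsection{Sub-Markov Operators and Free Orthogonal Quantum Groups}

Suppose $\|\phi\|<1$. If $g(n+1)/g(n)$ converges, its limit is at most
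$q^2$, so $X^0_\phi$ is empty. By Theorem \ref{structure} we therefore
have $A_\phi=B$ if and only if $u(n+1)/u(n)$ converges. Assume, as in
\cite[Subsection 4.2]{NT}, that there is $\delta>0$ such that $\chi\mu$
is a probability measure, where $\chi(n)=[n+1]_r/[n+1]_q$ and
$r=q^{1+\delta}$. Multiplication by $\chi$ transforms the convolution for
$SU_q(2)$ into that for $SU_r(2)$, so the Green function of $\chi\mu$ is
$\chi u$. Apply Theorems \ref{criterion} and \ref{tail} to $SU_r(2)$. We
find that $A_\phi=B$ if and only if $\mu(n)=o(u(n))$, and that this holds
when
$$
\sum_{n\ge2}\frac{n}{\log n}\,q^{-n\delta}\mu(n)<\infty.
$$
In \cite[Theorem 4.10]{NT} the same sum is required to converge without
the logarithm.

\smallskip

Finally, let $(A,\D)$ be a free orthogonal quantum group $A_o(F)$, where
$F\bar F=\pm1$ and ${\rm Tr}(F^*F)=q+q^{-1}$ with $0<q<1$. This includes
$SU_{-q}(2)$. Its fusion rules and quantum dimensions are those of
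$SU_q(2)$, so $u$, $X_\phi$ and all statements about the classical walk
are unchanged. By \cite{VVV} (see also \cite{VV,DV}) the algebra
$B=A_{\phi_1}$ is the reduced higher dimensional Podle\'s sphere. In
particular, $E|_B=\nu(\cdot)1$ for a faithful state $\nu$. This is the
only property of $B$ used in the proof of Theorem \ref{structure}. The
proof of Theorem \ref{criterion} used in addition the triviality of the
center of $B$, to deduce from (ii) that $X_\phi$ is a point. If the
isomorphism in (ii) intertwines the left coactions, the same conclusion
follows from ergodicity, since $C(X_\phi)$ consists of fixed points. With
(ii) understood in this way, Theorems \ref{structure}, \ref{criterion}
and \ref{tail} hold for $A_o(F)$. So does Theorem \ref{cube}: the two
states representing the unit are evaluation at $\one$ and
$\nu\circ\ev$, where $\nu K=\hat\psi$ by \cite[Theorem 3.10]{NT} and
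uniqueness of the invariant state on $B$.

\end{document}
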